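\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\run}{\operatorname{run}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{section}

\title{A converse to Preiss's theorem on tangent measures}
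\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Preiss, the tangent measures at a typical point form a closed family which is invariant under blow-ups. We prove that on the real line, up to equivalence and translation, every such family of non-atomic measures is the family of tangent measures of a single non-doubling measure at almost every point. The same holds in $\R^d$ for uniformly doubling families.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Which families of measures can occur as the set $\Tan(\mu,x)$ of tangent measures, see Definition \ref{deftang}, at $\mu$ almost every point $x$? The basic restriction was found by D. Preiss. Let $T_{y,r}(z) = (z-y)/r$. A non-empty family $\cM$ of non-zero measures on $\R^d$ is \emph{closed} if it contains all non-zero weak limits of its members, and \emph{invariant} if
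$$cT_{y,r\sharp}\nu \in \cM \qquad \text{whenever } \nu \in \cM,\ y \in \spt \nu \text{ and } c,r > 0.$$
The following is contained in \cite[Theorems 2.5 and 2.12]{Pr}; see also \cite[Theorem 14.16]{Ma}.

\begin{thm}[Preiss]\label{preiss}
If $\mu$ is a measure on $\R^d$, then $\Tan(\mu,x)$ is a closed invariant family for $\mu$ almost every $x$.
\end{thm}

There is a second restriction at points where the doubling constant
$$D(\mu,x) := \limsup_{r \searrow 0} \frac{\mu(B(x,2r))}{\mu(B(x,r))}$$
is finite. There the normalised blow-ups trace a precompact curve, so $\Tan(\mu,x)$ is connected. This principle is central to Preiss's rectifiability theorem and to later work such as \cite{KPT}. Much less is known when $\mu$ is \emph{non-doubling}, meaning that $D(\mu,x) = \infty$ almost everywhere. O'Neil \cite{ON} realised the largest possible family, that of all non-zero measures; see also \cite{Sa}. Orponen and Sahlsten \cite{OS} asked whether non-doubling forces any singularity on tangent measures. They showed that it does not, by constructing a non-doubling measure on $\R$ whose tangent measures are all equivalent to Lebesgue measure.

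We show that this example is one case of a general fact: at the level of equivalence classes, Theorem \ref{preiss} is the only restriction.

\begin{thm}\label{main}
Let $\cM$ be a closed invariant family of non-atomic measures on $\R$. Then there is a non-doubling measure $\mu$ such that
\begin{itemize}
\item[(i)] every tangent measure of $\mu$, at every point, is equivalent to a member of $\cM$;
\item[(ii)] for $\mu$ almost every $x$, every $\nu \in \cM$ with $0 \in \spt \nu$ belongs to $\Tan(\mu,x)$.
\end{itemize}
\end{thm}

Say that two measures have the same \emph{type} if one is equivalent to a translate of the other. Each member of an invariant family has a translate in the family whose support contains $0$. Hence Theorems \ref{preiss} and \ref{main} give a classification.

\begin{cor}\label{classification}
For a set $\cC$ of types of non-atomic measures on $\R$, the following are equivalent.
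\begin{itemize}
\item[(a)] For some $\mu \neq 0$, the set of types in $\Tan(\mu,x)$ is $\cC$ for $\mu$ almost every $x$.
\item[(b)] The same holds for some non-doubling $\mu \neq 0$.
\item[(c)] $\cC$ is the set of types in some closed invariant family.
\end{itemize}
\end{cor}

In higher dimensions we treat families which are \emph{uniformly doubling}: for some $D$, we have $\nu(B(y,2r)) \leq D\nu(B(y,r))$ for all $\nu \in \cM$, $y \in \spt \nu$ and $r > 0$.

\begin{thm}\label{mainhigh}
The conclusion of Theorem \ref{main} holds for every closed, invariant, uniformly doubling family of non-atomic measures on $\R^d$, $d \geq 1$.
\end{thm}

The theorem of \cite{OS} is the case where $\cM$ consists of the multiples of Lebesgue measure on $\R$. No connectedness is assumed above. For instance, there is a measure on $\R^2$ whose tangent measures are all equivalent either to area or to length on the horizontal axis, and both kinds occur at almost every point. Here equivalence cannot be replaced by proportionality, since $\mu$ would then be doubling \cite[Corollary 2.7]{Pr} and its tangent measures would form a connected set. We do not treat families with atoms. We also do not know whether uniform doubling can be dropped from Theorem \ref{mainhigh} when $d \geq 2$.

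A statistical analogue of our results is known. Hochman \cite{Ho} proved that tangent distributions are fractal distributions, and K\"aenm\"aki, Sahlsten and Shmerkin \cite{KSS} proved the converse. Tangent distributions ignore sets of scales of density zero, so different measures may be joined arbitrarily at rare scales. For tangent measures every scale counts, and the whole difficulty is to hide the joints.

We hide them at the bottom of a weight which decays faster than any power. Blow-ups taken there have no non-zero limits, so we may change from one member of $\cM$ to another unobserved. Weights of this kind come from \cite{OS}, and inserting copies of a dense sequence of measures is the device of \cite{ON}. For a general measure, however, a smooth steep weight does not work: it concentrates mass at the edges of gaps in the support and creates Dirac masses as tangent measures. The main new tool is a weight adapted to the measure, which we call a \emph{ramp}. Its defining sets are iterated neighbourhoods, in the spirit of Christ's cubes \cite{Ch}.

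\section{An application to supports and porosity}\label{sec:2}

Equivalent measures have the same support, so Theorem \ref{mainhigh} lets us prescribe the supports of tangent measures exactly, in every dimension. Convergence of closed sets below is in the local Hausdorff (Kuratowski) sense.

\begin{cor}\label{supports}
Let $\cE$ be a non-empty family of closed subsets of $\R^d$ containing $0$. Assume that $\cE$ is closed under convergence, that $T_{y,r}(E) \in \cE$ whenever $y \in E \in \cE$ and $r > 0$, and that $\{0\} \notin \cE$. Then there is a non-doubling measure $\mu$ with
$$\{\spt \tau : \tau \in \Tan(\mu,x)\} = \cE \qquad \text{for $\mu$ almost every } x.$$
\end{cor}

\begin{proof}
By \cite{VK,LS} there is $D = D(d)$ such that every non-empty closed subset of $\R^d$ is the support of a measure with doubling constant at most $D$ at all of its points and scales. Let $\cM$ consist of all such measures with support in $\cE$. This family is invariant and uniformly doubling. If $\nu_i \in \cM$ and $\nu_i \to \nu \neq 0$, then uniform doubling gives $\spt \nu_i \to \spt \nu$, and the doubling inequality passes to the limit. So $\cM$ is closed. An atom of a doubling measure is an isolated point of its support, and blowing it up would give $\{0\} \in \cE$. So Theorem \ref{mainhigh} applies.
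\end{proof}

For doubling measures, upper porosity is characterised by the supports of tangent measures \cite{MM}. Non-doubling measures are always upper porous \cite[Proposition 3.3]{MMPZ}, and it was shown in \cite{OS}, answering a question of Suomala, that their tangent measures may nevertheless all have full support. By Corollary \ref{supports}, upper porosity is compatible with every family $\cE$ as above. For example, $\cE$ may be any non-empty closed set of non-trivial linear subspaces, of equal or different dimensions.

\section{Definitions and the construction of $\mu$}\label{sec:3}

A \emph{measure} is a locally finite Borel measure on $\R^d$. We fix a family $\cM$ as in Theorem \ref{main} (the \emph{line case}) or as in Theorem \ref{mainhigh} (the \emph{doubling case}), and prove the two theorems together.

\begin{notations}
Closed and open balls are written $B(x,r)$ and $U(x,r)$. Cubes are closed, and $tQ$ is the cube concentric with $Q$ and $t$ times as large. We abbreviate $\sigma_{x,r} := T_{x,r\sharp}\sigma$. Two measures are \emph{equivalent} if they have the same null sets, and \emph{comparable} if each is at most a constant times the other. The letters $c$ and $C$ denote positive constants which depend only on $\cM$, unless further dependence is shown, and which may change from line to line.
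\end{notations}

\begin{definition}[Tangent measures]\label{deftang}
A non-zero measure $\tau$ belongs to $\Tan(\mu,x)$ if $c_i\mu_{x,r_i} \to \tau$ weakly for some $c_i > 0$ and $r_i \searrow 0$.
\end{definition}

A measure is \emph{standard} if it is a translate of a member of $\cM$. Positive multiples and homothetic images of standard measures are standard. Moreover,
\begin{equation}\label{closed}
\nu_i \text{ standard},\quad y_i \in \spt \nu_i,\quad c_i(\nu_i)_{y_i,r_i} \to \tau \neq 0 \quad \Longrightarrow \quad \tau \in \cM.
\end{equation}
A measure $\sigma$ is \emph{locally standard} if $\sigma$ almost every point has a neighbourhood on which $\sigma$ agrees with a standard measure.

Let $E^\delta$ be the closed $\delta$-neighbourhood of $E$. Measures $\sigma$ and $\sigma'$ are \emph{$\delta$-close} if $\sigma(E) \leq \sigma'(E^\delta)$ and $\sigma'(E) \leq \sigma(E^\delta)$ for all compact $E$. This relation satisfies the triangle inequality and passes to weak limits. In particular, if $\sigma_i$ and $\sigma_i'$ are $\delta_i$-close and $(\delta_i + |x_i - x_i'|)/r_i \to 0$, then
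\begin{equation}\label{close}
c_i(\sigma_i)_{x_i,r_i} \to \tau \quad \Longleftrightarrow \quad c_i(\sigma_i')_{x_i',r_i} \to \tau.
\end{equation}

A cube $Q$ is \emph{good} for $\sigma$ if $0 < \sigma(3Q) \leq 4\cdot 3^d\sigma(Q)$.

\begin{lemma}\label{goodcubes}
Let $W$ be open with $0 < \sigma(W) < \infty$. Let $\cQ$ be a collection of cubes from a grid with $\sigma$ null faces, such that $3Q \subset W$ for $Q \in \cQ$ and $\sum_{\cQ}\sigma(Q) \geq \frac34\sigma(W)$. Then the good cubes of $\cQ$ carry mass at least $\sigma(W)/2$.
\end{lemma}

\begin{proof}
The other cubes carry at most $\sum_{\cQ}\sigma(3Q)/(4\cdot 3^d) \leq \sigma(W)/4$.
\end{proof}

The measure $\mu$ is built by repeating one local modification. Write $K := [-\frac12,\frac12]^d$. The next proposition is proved in Section \ref{sec:5}, and the word \emph{model} always refers to the measures constructed there.

\begin{proposition}\label{models}
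There is $N_0 \geq 5$ with the following property. Let $\nu$ be a standard measure for which $\frac13K$ is good and $\nu(\partial K) = 0$. Let $N \geq N_0$ be an integer, and let $\eta \in \cM$ with $0 \in \spt \eta$. Then there is a measure $\xi$, the \emph{model of depth $N$ with background $\nu$ and target $\eta$}, such that:
\begin{itemize}
\item[(M1)] $\xi$ is locally standard, $\xi = \nu$ outside $K$, $\xi(K) = \nu(K)$ and $\xi(\partial K) = 0$.
\item[(M2)] There is a map $H(z) = H(0) + hz$, $h > 0$, such that $H(B(0,N)) \subset K$, and $\xi$ agrees on $H(B(0,N))$ with a positive multiple of $H_\sharp\eta$.
\item[(M3)] There is a closed ball $F \subset H(B(0,1/N))$, the \emph{marked ball}, with $\xi(\partial F) = 0$ and $\xi(F) \geq c(N,\eta)\nu(K)$.
\item[(M4)] There is $t \in [h,1/N]$ such that $\xi(B(x,2t)) \leq Ce^{-2N}\xi(B(x,Ct))$ for all $x \in F$.
\end{itemize}
\end{proposition}

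\textit{Construction of $\mu$}. By separability, there are $\eta_1,\eta_2,\ldots \in \cM$ with $0 \in \spt \eta_k$ such that every $\nu \in \cM$ with $0 \in \spt \nu$ is the limit of a subsequence. Put $\sigma_0 := \eta_1$. We define locally standard measures $\sigma_n$ in \emph{rounds} $n = 1,2,\ldots$, which are grouped into consecutive finite \emph{stages} $k = 1,2,\ldots$. All rounds of stage $k$ use the target $\eta_k$ and the depth $N = N_0 + k$. We write $N_n$ for the depth used in round $n$.

At the start of stage $k$, choose an open ball $G_k \supset B(0,k)$, containing the earlier balls $G_j$, whose boundary is null for the current measure. Suppose that round $n$ belongs to stage $k$. Let $W$ be the set of points of $G_k$ which
\begin{itemize}
\item have a neighbourhood on which $\sigma_{n-1}$ agrees with a standard measure,
\item lie in no marked ball of stage $k$ produced so far, and
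\item lie on the boundary of no earlier marked ball and of no $G_j$, $j \leq k$.
\end{itemize}
Then $W$ is open. The first and third conditions remove only a $\sigma_{n-1}$ null set.

Take a grid of cubes $Q$ of side $\rho_n/3$ with $\sigma_{n-1}$ null faces, and let $Q^\ast$ be the concentric cube of side $N^3\rho_n$. Consider the cubes such that $Q^\ast \subset W$ and $\sigma_{n-1}$ agrees on $Q^\ast$ with a standard measure. If $\rho_n$ is small, they carry at least $\frac34\sigma_{n-1}(W)$. By Lemma \ref{goodcubes} and the pigeonhole principle, we can select good ones among them, with disjoint cubes $Q^\ast$, carrying at least $c(N)\sigma_{n-1}(W)$. In each selected $3Q$, replace $\sigma_{n-1}$ by the corresponding model, transported from $K$ to $3Q$ by a homothety. This defines $\sigma_n$.

By (M3), the new marked balls carry at least $c(N,\eta_k)\sigma_{n-1}(W)$. Hence, after finitely many rounds (we perform at least one), the part of $G_k$ outside the marked balls of stage $k$ has mass at most $2^{-k}$. This ends the stage.

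Let $h_n \leq \rho_n$ be the smallest of the ratios $h\rho_n$, where $h$ comes from (M2), over the models used in round $n$. Put $h_0 := 1$. We always take $\rho_n$ so small that
\begin{equation}\label{scales}
N_n^3\rho_n \leq h_{n-1}/2.
\end{equation}
By (M1), $\sigma_n$ and $\sigma_{n-1}$ are $\sqrt d\rho_n$-close. Therefore $\sigma_n$ converges weakly to a measure $\mu$, and
\begin{equation}\label{delta}
\mu \text{ and } \sigma_n \text{ are $\delta_n$-close}, \qquad \delta_n := 2\sqrt d\,\rho_{n+1} \leq \sqrt d\,h_n/N_{n+1}^3.
\end{equation}
A cube modified after stage $k$ meets neither $\partial G_k$ nor the boundary of a marked ball of stage $k$. So the open set obtained by removing these marked balls from $G_k$ keeps its mass in all later rounds, and its $\mu$ measure is at most $2^{-k}$. By the Borel--Cantelli lemma,
\begin{equation}\label{marked}
\text{$\mu$ almost every point lies in a marked ball of stage $k$ for all large $k$.}
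\end{equation}

\section{Preliminary lemmas}\label{sec:4}

The absence of atoms is used through the following uniform estimate.

\begin{lemma}\label{reverse}
There is $L > 1$ such that $\nu(B(y,Lr)) \geq 2\nu(B(y,r))$ for all standard $\nu$, all $y \in \spt \nu$ and all $r > 0$.
\end{lemma}

\begin{proof}
Otherwise there are $\nu_i \in \cM$ with $\nu_i(B(0,1/i)) = 1$ and $\nu_i(B(0,i)) < 2$. A subsequence converges to a member of $\cM$ with an atom at $0$.
\end{proof}

We now define ramps. They involve constants $\lambda \leq 1/3$ and $D$, which depend only on $\cM$ and are fixed in the two constructions following the definition. For a finite set $S \subset \N = \{1,2,\ldots\}$, write $S_n := S \cap [1,n]$. Let $\run_n(S)$ be the largest $k \geq 0$ with $\{n-k+1,\ldots,n\} \subset S$, and put
$$\kappa(S) := \sum_{n \geq 1}\run_n(S).$$
Thus a block of $k$ consecutive integers contributes $k(k+1)/2$ to $\kappa(S)$.

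\begin{definition}[Ramps]\label{deframp}
Let $\nu$ be standard, $X = \spt \nu$ and $\rho > 0$. Call $y \in X$ \emph{regular} if $\nu(B(y,2r)) \leq D\nu(B(y,r))$ for all $r \leq \lambda\rho$. Suppose that closed sets $U_S \subset X$, indexed by the finite sets $S \subset \N$, satisfy:
\begin{itemize}
\item[(L1)] if $x \in U_S$ and $n \geq 0$, then $\dist(x,U_{S_n}) \leq \lambda^n\rho$;
\item[(L2)] if $x \in U_S$ and $n \in \N \setminus S$, then $X \cap B(x,\lambda^n\rho) \subset U_{S_n \cup \{n\}}$;
\item[(L3)] every closed ball which meets both $U_S$ and $X \setminus U_S$ contains a regular point of $U_S$.
\end{itemize}
Then the function
$$b(x) := \max\{e^{-\kappa(S)} : x \in U_S\}, \qquad x \in X,$$
with $\max \emptyset = 0$, is a \emph{ramp of scale $\rho$} for $\nu$. A set $S$ attaining the maximum is \emph{optimal} for $x$.
\end{definition}

A ramp equals $1$ on $U_\emptyset$ and vanishes at distance greater than $\rho$ from $U_\emptyset$. The constant $1$ is a ramp of every scale. If $x \in U_S$ and $n \geq 1$, then (L1) and (L2) give, respectively,
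\begin{align}
\max_{X \cap B(x,\lambda^{n-1}\rho)} b &\geq e^{\run_n(S)}e^{-\kappa(S)}, \label{up}\\
\inf_{X \cap B(x,\lambda^n\rho)} b &\geq e^{-1-\run_{n-1}(S)}e^{-\kappa(S)} \qquad \text{if } n \notin S. \label{down}
\end{align}
Roughly, at each point and scale either much larger values of $b$ are nearby, or no much smaller values are.

\textit{Ramps in the doubling case}. Let $\lambda = 1/3$, and let $D$ be the doubling constant of $\cM$. Given a non-empty closed set $A \subset X$, put $U_\emptyset := A$ and
$$U_{S \cup \{n\}} := \{x \in X : \dist(x,U_S) \leq 2\lambda^n\rho\} \qquad \text{if } n \text{ exceeds all elements of } S.$$
Since $\sum_{m > n}2\lambda^m = \lambda^n$, conditions (L1) and (L2) hold. Condition (L3) holds because all points of $X$ are regular. We call the result the ramp \emph{generated by $A$}.

\textit{Ramps in the line case}. Here most points need not be regular. We place all the jumps of the ramp on a Cantor set of regular points.

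\begin{lemma}\label{tree}
In the line case there are $\lambda \leq 1/12$ and $c_0 > 0$ with the following property. If $I$ is a good interval for a standard measure $\nu$, then there are good intervals $I_0,I_1$ of length $\lambda|I|$ and mass at least $c_0\nu(I)$, such that $3I_0 \cup 3I_1 \subset 2I$ and $3I_0$ lies to the left of $3I_1$ at distance at least $3\lambda|I|$.
\end{lemma}

\begin{proof}
Assume that $|I| = \nu(I) = 1$, so that $\nu(3I) \leq 12$. By iterating Lemma \ref{reverse}, we find $\delta \in (0,1/2)$, depending only on $\cM$, such that every interval of length $\delta$ meeting $I$ has mass at most $1/4$. Cut $I$ into three intervals of mass $1/3$. The two outer ones are then at distance at least $\delta$. Put $k := \log_2(72/\lambda)$, and take $\lambda \leq 1/12$ so small that $(k+2)\lambda \leq \delta/3$.

Each outer interval meets an interval $J$ of length $\lambda$ with $\nu(J) \geq \lambda/6$. If $J$ is not good, then one of its two neighbours of the same length has mass at least $2\nu(J)$. Move to that neighbour and repeat. Since $\nu(3I) \leq 12$, we reach a good interval after at most $k$ moves. Its triple lies within distance $\delta/3$ of the outer interval from which we started. The two intervals obtained in this way have the required properties, with $c_0 = \lambda/6$.
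\end{proof}

Iterating Lemma \ref{tree} gives good intervals $I_w$, indexed by finite binary words $w$. Write $J_w := 3I_w$, $J := 3I$ and $\rho := |J|$, so that $|J_w| = \lambda^{|w|}\rho$. An infinite word $\mathbf w$ determines a point $a(\mathbf w) \in X$ which lies in $2I_w$ for every prefix $w$ of $\mathbf w$.

These points are regular with $D = 12c_0^{-2}$. Indeed, let $r \leq \lambda\rho$, and let $w$ be the longest prefix with $|I_w| \geq 4r$. Then $B(a(\mathbf w),2r) \subset J_w$, while $B(a(\mathbf w),r)$ contains $J_{w'}$ for the prefix $w'$ of length $|w|+2$.

Let $a_S$ be the point determined by the indicator sequence of $S$, and put $U_S := X \cap (-\infty,a_S]$. Condition (L1) holds since $a_S$ and $a_{S_n}$ lie in one interval of length $\lambda^n\rho$. Condition (L2) follows from the separation in Lemma \ref{tree}, and (L3) holds with the point $a_S$. We call the resulting $b$ the \emph{decreasing ramp on $J$}. It equals $1$ to the left of $J$, and it vanishes at and to the right of its \emph{endpoint} $z := a(111\ldots) \in X$. Since $b \geq e^{-(n+1)^2}$ on $X \cap J_{1^n0}$, we have
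\begin{equation}\label{endpoint}
(b\nu)(B(z,r)) \geq c(r/\rho)\,\nu(J), \qquad r > 0,
\end{equation}
where $c(\cdot)$ is positive and non-decreasing. The \emph{increasing ramp on $J$} and its endpoint are defined symmetrically.

The next lemma is the key property of ramps. It says that the only blow-ups with a non-zero limit are those in which the ramp is essentially constant.

\begin{lemma}\label{ramp}
Let $\nu_i$ be standard with support $X_i$. Let $u_i$ be the maximum of a bounded number of positive multiples of ramps for $\nu_i$, of scales at least $\rho_i$. Suppose that $y_i \in \R^d$, $r_i/\rho_i \to 0$ and
$$c_i(u_i\nu_i)_{y_i,r_i} \to \tau \neq 0.$$
Then the following hold along a subsequence.
\begin{itemize}
\item[(1)] Suitable multiples of $(\nu_i)_{y_i,r_i}$ converge to a measure equivalent to $\tau$.
\item[(2)] For every $R$, we have $u_i > 0$ on $X_i \cap B(y_i,Rr_i)$ for all large $i$.
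\end{itemize}
\end{lemma}

\begin{proof}
Write $B_i(R) := B(y_i,Rr_i)$. Suppose first that $u_i = b_i$ is a single ramp, of scale $\rho_i$. We find, along a subsequence, numbers $\beta_i > 0$ such that for every $R$
\begin{equation}\label{harnack}
C_R^{-1}\beta_i \leq b_i \leq C_R\beta_i \quad \text{on } X_i \cap B_i(R) \text{ for all large } i.
\end{equation}
Here and below $C_R$ may depend on the sequence, but not on $i$. This gives (2). It also shows that $c_i\beta_i(\nu_i)_{y_i,r_i}$ is locally bounded, and that its subsequential limits are comparable to $\tau$ on every ball. This gives (1).

If, for each $R$, the function $b_i$ is constant on $X_i \cap B_i(R)$ for all large $i$, then \eqref{harnack} is clear. Otherwise we pass to a subsequence and fix $R_0$ such that $\tau(U(0,R_0)) > 0$ and no $b_i$ is constant on $X_i \cap B_i(R_0)$. For $R \geq R_0$, let $\beta_i(R)$ be the maximum of $b_i$ on $X_i \cap B_i(R)$. By (L3), it is attained at a regular point $z_i(R)$. Put
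$$\beta_i := \beta_i(R_0), \qquad z_i := z_i(R_0), \qquad m_i := \nu_i(B(z_i,r_i)).$$
As $r_i/\rho_i \to 0$, a ball of radius comparable to $r_i$ centred at a regular point of $B_i(R)$ has $\nu_i$ measure comparable to $m_i$. In particular $\nu_i(B_i(R_0)) \leq C_{R_0}m_i$, and so
\begin{equation}\label{lowerc}
\liminf_{i \to \infty} c_i\beta_im_i > 0.
\end{equation}
Define $n = n_i$ by $\lambda^n\rho_i \leq r_i < \lambda^{n-1}\rho_i$, and note that $n_i \to \infty$.

\textit{The upper bound}. Let $S$ be optimal for $z_i(R)$. By (L1), the ball $B(z_i(R),r_i)$ meets $U_{S_n}$. It contains a regular point $z' \in U_{S_n}$: take $z' = z_i(R)$ if this point is in $U_{S_n}$, and use (L3) otherwise. Applying \eqref{down} to the set $S_n$ and the index $n+2$ gives $b_i \geq \beta_i(R)/e$ on $X_i \cap B(z',\lambda^3r_i)$. Hence
$$c_i\beta_i(R)m_i \leq C_R\,c_i(b_i\nu_i)(B_i(R+2)),$$
and the right hand side is bounded. With \eqref{lowerc}, this gives $\beta_i(R) \leq C_R\beta_i$.

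\textit{The lower bound}. Let $S^i$ be optimal for $z_i$. By \eqref{up} and the upper bound,
$$k_j := \limsup_{i \to \infty}\,\run_{n_i-j}(S^i) < \infty \qquad \text{for each } j \geq 0.$$
Given $R$, choose $j$ with $\lambda^{1-j} \geq R + R_0$, and put $l := n_i - j - \run_{n_i-j}(S^i)$. For large $i$ we have $l \geq 1$, $l \notin S^i$ and
$$\run_{l-1}(S^i) \leq \max\{k_{j'} : j' \leq j + k_j + 1\}.$$
Since $B_i(R) \subset B(z_i,\lambda^l\rho_i)$, the lower bound in \eqref{harnack} follows from \eqref{down}.

In the general case, pass to a subsequence along which the blow-ups of the individual terms converge. Then $\tau$ is comparable to the sum of their limits. At least one limit is non-zero, and the case already proved applies to each non-zero one. This gives (2). It also gives (1), because any two non-zero limits of multiples of $(\nu_i)_{y_i,r_i}$ along the same subsequence are proportional.
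\end{proof}

Finally, weights made of ramps can be taken locally constant almost everywhere.

\begin{lemma}\label{round}
Let $u \leq 1$ be obtained from finitely many positive multiples of ramps for $\nu$ by taking maxima and minima. Then there is a function $\tilde u \leq 1$ such that $u \leq \tilde u \leq e^2u$ and $\tilde u\nu$ is locally standard.
\end{lemma}

\begin{proof}
If $\kappa(S) \leq k$, then $S$ has at most $k$ elements and misses some pair $\{n-1,n\}$ with $n \leq 2k+2$. By \eqref{down}, a ramp $b$ therefore has this property: for every $\epsilon > 0$ there is $\delta > 0$ such that $b(x') \geq b(x)/e$ whenever $x,x' \in X$, $b(x) \geq \epsilon$ and $|x - x'| \leq \delta$. The property passes to $u$. So if $u(x) > 0$, then $u/u(x) \in [1/e,e]$ near $x$ in $X$.

Translate the half-open dyadic cubes so that their faces are $\nu$ null. The set $\{u > 0\}$ is covered by the maximal cubes $P$ of side at most $1$ with $0 < \sup_{X \cap P}u \leq e^2\inf_{X \cap P}u$. Put $\tilde u := \sup_{X \cap P}u$ on each such $P$, and $\tilde u := 0$ elsewhere.
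\end{proof}

\section{Construction of the models}\label{sec:5}

We prove Proposition \ref{models}. The background $\nu$ is first multiplied by a weight $u$ which decays rapidly towards a small hole. A very light copy $\omega$ of the target is then placed in the hole. Write $X := \spt \nu$ and $\Lambda := \lambda^2 \leq 1/9$.

\textit{The weight}. We choose a point $p \in X$ with
\begin{equation}\label{centre}
B(p,1/6) \subset K \qquad \text{and} \qquad \nu(B(p,r)) \geq c(r)\nu(K) \quad \text{for } r > 0.
\end{equation}
We also choose functions $g_j$, $j \geq 1$, each the maximum of at most two ramps of scale at least $\Lambda^{j+1}$, with
\begin{equation}\label{gj}
g_j = 1 \text{ on } X \setminus B(p,\Lambda^j) \qquad \text{and} \qquad g_j = 0 \text{ on } X \cap U(p,\Lambda^{j+1}).
\end{equation}
In the doubling case, $p$ is any point of $X \cap \frac13K$, and $g_j$ is the ramp of scale $\Lambda^j/2$ generated by $X \setminus U(p,\Lambda^j)$. This set is non-empty by Lemma \ref{reverse}.

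In the line case, form the intervals $J_w$ starting from $I = \frac13K$, and let $p := a(0101\ldots)$. With $w = (01)^j$, let $g_j$ be the maximum of the decreasing ramp on $J_{w00}$ and the increasing ramp on $J_{w1}$. The point $p \in J_{w01}$ lies between these two intervals, at distance at least $\Lambda^{j+1}$ from both, so \eqref{gj} holds. Let $z^- < z^+$ be the endpoints of the two ramps forming $g_N$. Then $g_1,\ldots,g_N$ vanish on $X \cap [z^-,z^+]$, and
$$U(p,\Lambda^{N+1}) \subset [z^-,z^+] \subset J_{(01)^N} \subset B(p,\Lambda^N).$$

In both cases, define
$$u := \max_{1 \leq j \leq N}e^{1-j^2}g_j.$$
Then $u = 1$ on $X \setminus B(p,\Lambda)$. By \eqref{gj} and Lemma \ref{reverse},
\begin{equation}\label{annulus}
(u\nu)(B(p,L\Lambda^j)) \geq e^{1-j^2}\nu(B(p,\Lambda^j)), \qquad 1 \leq j \leq N.
\end{equation}
Since $u \leq e^{1-j^2}$ on $U(p,\Lambda^j)$, it follows that
\begin{equation}\label{steep}
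(u\nu)(U(p,\Lambda^j)) \leq e^{1-2j}\,(u\nu)(B(p,L\Lambda^{j-1})), \qquad 2 \leq j \leq N.
\end{equation}

\textit{The copy of the target}. We construct a map $H(z) = H(0) + hz$ and a weight $v \leq 1$ for the standard measure $\eta' := H_\sharp\eta$. We will have $v = 1$ on $H(B(0,N)) \cap \spt \eta'$, and $H(B(0,N))$ will miss $\spt(u\nu)$. Both $H(B(0,N))$ and $Y := \spt(v\eta')$ will lie in $B(p,\Lambda^N)$. Each $y \in Y$ will be given a length $\ell(y)$, with $c(N,\eta) \leq \ell(y) \leq \Lambda^N$, such that:
\begin{itemize}
\item[(B1)] $B(y,c\,\ell(y))$ misses $\spt(u\nu)$, and on this ball $v$ agrees with a ramp for $\eta'$ of scale at least $c\,\ell(y)$;
\item[(B2)] $B(y,\ell(y))$ contains a point of $X$ at which $u = 0$, and
$$(u\nu)(B(y,C\ell(y))) \geq c(N,\eta)\nu(K).$$
\end{itemize}

In the doubling case, let $H(z) := p + \Lambda^{N+1}z/(4N)$. Let $v$ be the ramp of scale $\Lambda^{N+1}/4$ generated by $H(B(0,N)) \cap \spt \eta'$, and put $\ell(y) := \Lambda^N$. Then $Y \subset B(p,\Lambda^{N+1}/2)$, which gives (B1). Property (B2) follows from $u(p) = 0$, \eqref{centre} and \eqref{annulus}.

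In the line case, suppose that $\eta((N,\infty)) > 0$. By Lemma \ref{goodcubes}, there is an interval $J^+ \subset (N,\infty)$ of length at most $1$ which is the triple of a good interval for $\eta$. Let $v^+$ be the decreasing ramp on $J^+$, and put $t^+ := \max J^+ + |J^+|$. If $\eta((N,\infty)) = 0$, put $v^+ := 1$ and $t^+ := N+1$. Define $v^-$ and $t^- < -N$ symmetrically. These choices depend only on $N$ and $\eta$. Let $H$ be the increasing affine map of $[t^-,t^+]$ onto $[z^-,z^+]$, and put
$$v := \min\{v^-,v^+\} \circ H^{-1}, \qquad \ell(y) := \dist(y,\{z^-,z^+\}).$$
The lower bound for $\ell(y)$ holds because $H^{-1}(Y)$ keeps a fixed distance from $t^\pm$, and $z^+ - z^- \geq 2\Lambda^{N+1}$.

The ball $B(y,\ell(y)/2)$ lies in $(z^-,z^+)$, so it misses $\spt(u\nu)$. If $v^+ \circ H^{-1}$ is not identically $1$ on this ball, then the ball meets $H(J^+)$, and hence $\ell(y) \leq 4h|J^+| \leq 4h$. As $N \geq 5$, the ball then cannot also reach the other ramp. The same reasoning applies to $v^-$, and (B1) follows. For (B2), note that $B(y,\ell(y))$ contains $z^-$ or $z^+$, and apply \eqref{endpoint} at that point.

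\textit{The model}. Let $\omega := \alpha v\eta'$, where $\alpha > 0$ is chosen so that $\omega(\R^d) = q\nu(K)$. By (B2), we can take $q = q(N,\eta) \in (0,1/N]$ so small that
\begin{equation}\label{light}
\omega(\R^d) \leq e^{-2N}(u\nu)(B(y,C\ell(y))) \qquad \text{for all } y \in Y.
\end{equation}
With $\tilde u$ and $\tilde v$ from Lemma \ref{round}, define
$$\xi := \nu|_{\R^d \setminus K} + \theta\,(\tilde u\nu + \alpha\tilde v\eta')|_K,$$
where $\theta$ is determined by $\xi(K) = \nu(K)$. Apply \eqref{annulus} with a fixed $j \leq N_0$ such that $L\Lambda^j \leq 1/6$. Together with \eqref{centre}, this gives $(u\nu)(K) \geq c\nu(K)$. Hence $c \leq \theta \leq C$, and
\begin{equation}\label{comparable}
c\,(u\nu + \omega) \leq \xi \leq C(u\nu + \omega).
\end{equation}

The measures $u\nu$ and $\omega$ have disjoint supports, so (M1) follows from Lemma \ref{round}. Since $\tilde v = 1$ wherever $v = 1$, we get (M2). For (M3), let $F := H(B(0,s))$, where $s \in [1/(2N),1/N]$ is chosen with $\eta(\partial B(0,s)) = 0$. The set $H^{-1}(Y)$ lies in a ball depending only on $N$ and $\eta$, so $\omega(F) \geq c(N,\eta)\omega(\R^d)$.

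For (M4), take $t := \Lambda^N$. If $x \in F$, then $B(x,2t) \subset U(p,\Lambda^{N-1})$. By \eqref{steep} with $j = N-1$ and by \eqref{light},
$$(u\nu + \omega)(B(x,2t)) \leq Ce^{-2N}(u\nu)(B(x,Ct)).$$
Now \eqref{comparable} gives (M4), and Proposition \ref{models} is proved. \qed

\section{Non-doubling of $\mu$}\label{sec:6}

Let $x \in \spt \mu$ lie in a marked ball produced in round $n$ from a cube $Q$. Let $t$ be the radius from (M4), multiplied by $\rho_n$. Then $h_n \leq t \leq \rho_n/N_n$. For large $n$ we thus have $B(x,Ct) \subset Q^\ast$, and $\delta_n \leq t$ by \eqref{delta}. Hence
\begin{align*}
\mu(B(x,t)) \leq \sigma_n(B(x,2t)) &\leq Ce^{-2N_n}\sigma_n(B(x,Ct))\\
&\leq Ce^{-2N_n}\mu(B(x,(C+1)t)).
\end{align*}
By \eqref{marked}, for $\mu$ almost every $x$ this happens for infinitely many $n$. Since $N_n \to \infty$ and $\rho_n \to 0$, we conclude that $D(\mu,x) = \infty$.

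\section{Tangent measures of $\mu$}\label{sec:7}

We begin with part (ii) of the theorems. Let $x$ be as in \eqref{marked}, and let $\nu \in \cM$ with $0 \in \spt \nu$. Choose a subsequence of the targets with $\eta_k \to \nu$. For large $k$, the point $x$ lies in a marked ball of some round $n$ of stage $k$. By (M2) and (M3), there is $r \in [h_n,\rho_n]$ such that a multiple of $(\sigma_n)_{x,r}$ agrees on $B(0,N_n-1)$ with a translate of $\eta_k$ by a vector of length at most $1/N_n$. These multiples converge to $\nu$. Since $\delta_n/h_n \to 0$, it follows from \eqref{close} that $\nu \in \Tan(\mu,x)$.

Part (i) is derived from the following statement about single models.

\begin{proposition}\label{limits}
Let $\xi_i$ be models of depth $N_i$, and let $y_i \in \spt \xi_i$ and $s_i > 0$. Assume either that $N_i \to \infty$, or that $\xi_i$ is independent of $i$ and $s_i \to 0$. If $c_i(\xi_i)_{y_i,s_i} \to \tau \neq 0$, then $\tau$ is equivalent to a member of $\cM$.
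\end{proposition}

Assume this for the moment, and let $c_i\mu_{x,r_i} \to \tau \neq 0$ with $r_i \searrow 0$. Then $x \in \spt \mu$. For large $i$, let $n = n(i)$ be the largest index with $r_i \leq N_n\rho_n$. Then $n(i) \to \infty$, and $\delta_n/r_i \leq 2\sqrt d/N_{n+1} \to 0$. Choose $x_i \in \spt \sigma_n$ with $|x_i - x| \leq \delta_n$. By \eqref{close},
$$c_i(\sigma_n)_{x_i,r_i} \to \tau.$$
Put $B_i := B(x_i,N_nr_i)$. In the blow-up these balls exhaust $\R^d$. If, for infinitely many $i$, no cube modified in the rounds $1,\ldots,n$ meets $B_i$, then $\sigma_n = \sigma_0$ on $B_i$, and $\tau \in \cM$ by \eqref{closed}.

Otherwise, let $j = j(i) \leq n$ be the last round in which a modified cube $3Q$ meets $B_i$. By \eqref{scales}, the radius of $B_i$ is at most $N_n^2\rho_n \leq N_j^2\rho_j$. As $N_j \geq 5$, it follows that $B_i \subset Q^\ast$. So on $B_i$ the measure $\sigma_n$ agrees with $\sigma_j$, and hence with a homothetic image of one model $\xi_i$ of depth $N_j$. Thus $\tau$ is a limit of blow-ups of the $\xi_i$, at points of their supports and at the scales $s_i = r_i/\rho_j$. Along a subsequence, either $j(i) \to \infty$ or $j(i)$ is constant. In the first case the depths tend to infinity. In the second case $s_i \to 0$ and only finitely many models occur. Either way Proposition \ref{limits} applies, and (i) follows.

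\begin{proof}[Proof of Proposition \ref{limits}]
We attach the index $i$ to the objects of Section \ref{sec:5} belonging to $\xi_i$, and we pass to subsequences freely. Note that
\begin{equation}\label{near}
\dist(y_i,X_i) \leq \Lambda^{N_i}.
\end{equation}

\textit{Suppose that $s_i \to \infty$}. The measures $\xi_i$ and $\nu_i$ are $\sqrt d$-close. So $\tau \in \cM$ by \eqref{near}, \eqref{close} and \eqref{closed}.

\textit{Suppose that $s_i \to s \in (0,\infty)$}. Then $N_i \to \infty$. If $|y_i| \to \infty$, then $K$ disappears from the blow-ups, and $\tau \in \cM$. So assume that $y_i \to y$ and $p_i \to p$. Then $c_i\xi_i \to \xi_\infty$, where $(\xi_\infty)_{y,s} = \tau$. By (M1), $\nu_i$ and $\xi_i$ give the same mass to every ball containing $K$. So we may assume that $c_i\nu_i \to \nu_\infty \neq 0$. By \eqref{near}, \eqref{close} and \eqref{closed}, we have $(\nu_\infty)_{y,s} \in \cM$. In particular $\nu_\infty$ has no atoms.

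Fix $\epsilon > 0$. For large $i$, the measure $\omega_i$ is supported in $B(p,\epsilon)$, and $c(\epsilon) \leq u_i \leq 1$ on $X_i \setminus B(p,\epsilon)$. By \eqref{comparable}, $\xi_\infty$ and $\nu_\infty$ are therefore equivalent on $\R^d \setminus \{p\}$. Moreover,
$$\xi_i(B(p,\epsilon)) \leq C\nu_i(B(p,\epsilon)) + C\nu_i(K)/N_i,$$
so $\xi_\infty(\{p\}) = 0$. Hence $\tau$ is equivalent to $(\nu_\infty)_{y,s}$.

\textit{Suppose that $s_i \to 0$}. By \eqref{comparable}, we may assume that
$$c_i(u_i\nu_i)_{y_i,s_i} \to \tau' \qquad \text{and} \qquad c_i(\omega_i)_{y_i,s_i} \to \tau'',$$
and then $\tau$ is comparable to $\tau' + \tau''$. We show that only one of the two parts is visible.

Assume first that $\tau'' \neq 0$. Then there are $y_i' \in Y_i$ with $|y_i' - y_i| = O(s_i)$. We claim that $\ell_i(y_i')/s_i \to \infty$. If not, then $\ell_i(y_i') = O(s_i)$ along a subsequence. For a fixed model $\ell$ is bounded from below, so this forces $N_i \to \infty$. By \eqref{light}, for some fixed $R$,
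$$c_i\omega_i(\R^d) \leq e^{-2N_i}c_i(u_i\nu_i)(B(y_i,Rs_i)) \to 0,$$
which contradicts $\tau'' \neq 0$. This proves the claim. By (B1), for every $R$ and all large $i$, the ball $B(y_i,Rs_i)$ misses $\spt(u_i\nu_i)$. Hence $\tau' = 0$ and $y_i \in Y_i \subset \spt \eta_i'$. Also by (B1), on this ball $v_i$ agrees with a ramp whose scale divided by $s_i$ tends to infinity. By Lemma \ref{ramp}(1) and \eqref{closed}, $\tau''$ is equivalent to a member of $\cM$, and so is $\tau$.

Assume now that $\tau'' = 0$, so that $\tau' \neq 0$. Put
$$t_i := \max\{|y_i - p_i|,\Lambda^{N_i}\}.$$
We claim that $s_i/t_i \to 0$. If not, then $t_i \leq R_0s_i$ along a subsequence, where $R_0$ may be taken so large that $\tau'(U(0,R_0)) > 0$. Let $j_i$ be the largest integer with $\Lambda^{j_i} > 2R_0s_i$. Then $j_i \leq N_i$ and $j_i \to \infty$. For a fixed $R_1$ we have
$$B(y_i,R_0s_i) \subset U(p_i,\Lambda^{j_i}) \qquad \text{and} \qquad B(p_i,L\Lambda^{j_i-1}) \subset B(y_i,R_1s_i).$$
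So \eqref{steep} gives
$$c_i(u_i\nu_i)(B(y_i,R_0s_i)) \leq e^{1-2j_i}c_i(u_i\nu_i)(B(y_i,R_1s_i)) \to 0.$$
This contradicts the choice of $R_0$ and proves the claim.

Consider the functions $g_j$, $j \leq N_i$, on $X_i \cap B(y_i,t_i/2)$. By \eqref{gj}, $g_j$ vanishes there if $\Lambda^{j+1} > 3t_i/2$, and equals $1$ there if $\Lambda^j < t_i/2$. Only boundedly many indices $j$ remain, and their ramps have scale at least $\Lambda t_i/2$. So on this ball $u_i$ is the maximum of boundedly many multiples of ramps of scale at least $\Lambda t_i/2$, and Lemma \ref{ramp} applies. By its part (1) and \eqref{closed}, it remains only to check that $y_i \in X_i$ for large $i$.

If this fails, then $y_i \in Y_i$ along a subsequence. Since $\tau' \neq 0$, the support of $u_i\nu_i$ comes within distance $O(s_i)$ of $y_i$. Hence $\ell_i(y_i) = O(s_i)$ by (B1). By (B2), $u_i$ then vanishes at a point of $X_i$ within distance $O(s_i)$ of $y_i$. This contradicts Lemma \ref{ramp}(2).
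\end{proof}

This finishes the proofs of Theorems \ref{main} and \ref{mainhigh}.

\end{document}
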